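\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[Beauville's conjecture in arbitrary characteristic]{Beauville's conjecture for a very ample polarization in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pd}{\check{\mathbb{P}}}

\begin{document}

\begin{abstract}
We study twisted tensor fields on a projective variety $X \subset \PP^N$ in arbitrary characteristic.
We prove that a smooth $X$ is a linear space or a quadric as soon as some exterior, symmetric or tensor power of $T_X(-1)$ has a nonzero section.
For very ample polarizations, this extends the theorems of Araujo--Druel--Kov\'acs (Beauville's conjecture) and of Druel--Paris to positive characteristic.
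The only additional cases for exterior powers occur on quadrics in characteristic two, and we list them.
More generally, we classify the normal varieties on which a tensor power of $T_X(-1)$ contains a rank one subsheaf of non-negative degree.
As an application, we determine the smooth varieties for which the Frobenius-stabilized maximal slope of the tangent bundle reaches the degree.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic $p \ge 0$, and varieties are irreducible and reduced.
Let $X$ be a smooth projective variety of dimension $n \ge 1$ with an ample line bundle $L$.
Beauville conjectured, for $K=\mathbb C$, that if
$$ H^0\Big(X, \bigwedge\nolimits^k T_X \otimes L^{-k}\Big) \ne 0 $$
for some $k \ge 1$, then either $(X,L) \cong (\PP^n, \OO(1))$, or $k=n$ and $(X,L)$ is a smooth quadric $(Q^n, \OO(1))$ (see \cite[Remark 3.4]{beauville}).
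If $p=0$ and $k=1$, then this is a theorem of Wahl (\cite{wahl}, see also \cite{mori-sumihiro}).
If $p=0$ and $k$ is arbitrary, then it was proved by Araujo, Druel and Kov\'acs (\cite{adk}).
Still for $p=0$, Druel and Paris treated tensor powers (\cite{druel-paris}), Ghosh deduced a conjecture of Kov\'acs from their result (\cite{ghosh}), and H\"oring studied the slopes of the tangent sheaf of a normal variety (\cite{horing}).
These works on higher powers depend on theorems of Miyaoka and Bogomolov--McQuillan in characteristic zero.

If $p>0$, then Mori's characterization of $\PP^n$ by the ampleness of $T_X$ holds (\cite{mori}), but much less is known about Beauville's condition.
If $p=2$ and $k=1$, then Wahl observed that quadrics of odd dimension satisfy it (\cite[p.~316]{wahl}).
If $k=1$ and $X$ is a complete intersection polarized by $\OO_X(1)$, then Furukawa showed that there are no other exceptions (\cite{furukawa}).
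If $X$ is toric, then Fujino and Sato recently proved the conjecture for all $k$ and $p$ (\cite{fujino-sato}).

In this article we solve the problem for all $X$, $k$ and $p$ when $L$ is very ample.
We do not treat polarizations which are only ample.

\begin{theorem} \label{Exterior}
Let $X$ be a smooth projective variety of dimension $n$ in characteristic $p \ge 0$, let $L$ be a very ample line bundle on $X$ and let $1 \le k \le n$.
Then $H^0(X, \bigwedge^k T_X \otimes L^{-k}) \ne 0$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $(X, L) \cong (\PP^n, \OO(1))$;
\item[(ii)] $(X, L) \cong (Q^n, \OO(1))$ and $k=n$;
\item[(iii)] $(X, L) \cong (Q^n, \OO(1))$, $p=2$ and $n-k$ is even.
\end{itemize}
\end{theorem}

For $p>0$, a symmetric power $S^kT_X$ need not embed into $T_X^{\otimes k}$.
We therefore use the bundles $S^k(T_X^{\oplus m})$.
They cover all the usual powers, since
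\begin{equation} \label{inclusions}
\bigwedge\nolimits^k T_X \subset T_X^{\otimes k} \subset S^k(T_X^{\oplus k})
\end{equation}
in every characteristic: the first map is the antisymmetrization and the second is the inclusion of a direct summand.

\begin{theorem} \label{Gap}
Let $X \subset \PP^N$ be a smooth projective variety of degree $d \ge 3$ in characteristic $p \ge 0$.
Then there is a constant $c=c(X)<1$ such that
$$ H^0\big(X, S^k(T_X^{\oplus m})(-l)\big)=0 $$
for all integers $k, m \ge 1$ and $l>ck$.
\end{theorem}

We call a vector bundle pseudoeffective if its tautological class is pseudoeffective.

\begin{corollary} \label{Tensor}
Let $X \subset \PP^N$ be a smooth projective variety of positive dimension.
Assume that $T_X^{\otimes k}(-k)$ or $(S^kT_X)(-k)$ has a nonzero section for some $k \ge 1$, or that $T_X(-1)$ is pseudoeffective.
Then $X$ is a linear space or a quadric.
\end{corollary}

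These results come from a classification which allows singularities and arbitrary twists.
Let $X \subset \PP^N$ be a normal projective variety with smooth locus $U$.
The degree of a line bundle on $U$ is its degree on a general linear curve section of $X$; such a curve lies in $U$.
For $m \ge 1$, we consider the following condition:
\begin{itemize}
\item[$(\mathrm T_m)$] there are an integer $k \ge 1$ and a line bundle $M$ on $U$ with $\deg M \ge 0$ such that
$H^0\big(U, S^k(T_U(-1)^{\oplus m}) \otimes M^{-1}\big) \ne 0$.
\end{itemize}
Recall that $X$ is {\it strange} if some point of $\PP^N$ lies on the embedded tangent space $\TT_xX$ for every $x \in U$.
Cones are strange, and the converse is true if $p=0$.
By a {\it scroll} we mean a $\PP^{n-1}$-bundle over a smooth projective curve, with $n \ge 2$, embedded so that the fibers are linear spaces.

\begin{theorem} \label{Normal}
Let $X \subset \PP^N$ be a normal projective variety of dimension $n \ge 2$ and degree $d$ in characteristic $p \ge 0$.
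The following are equivalent:
\begin{itemize}
\item[(a)] for some $k \ge 1$, the bundle $T_U^{\otimes k}$ has an invertible subsheaf of degree at least $kd$;
\item[(b)] $X$ satisfies $(\mathrm T_m)$ for some $m \ge 1$;
\item[(c)] $X$ is a linear space, a quadric, a scroll or a strange variety.
\end{itemize}
\end{theorem}

For smooth $X$, put $L_{\max}(T_X)=\lim_{e} \mu_{\max}({\rm Fr}^{e*}T_X)/p^e$ as in \cite{langer1}, where ${\rm Fr}$ is the absolute Frobenius morphism and slopes are taken with respect to $\OO_X(1)$.
If $p=0$, then put $L_{\max}=\mu_{\max}$.
The next result is a counterpart, in all characteristics, of H\"oring's theorem \cite[Theorem 1.1]{horing}.

\begin{corollary} \label{Slope}
Let $X \subset \PP^N$ be a smooth projective variety of dimension $n \ge 2$ and degree $d \ge 2$.
Then $L_{\max}(T_X) \le d$, with equality if and only if $X$ is a quadric or a scroll.
\end{corollary}

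Theorem \ref{Normal} is proved by induction on the dimension.
The inductive step is the following theorem on hyperplane sections.

\begin{theorem} \label{Section}
Let $X \subset \PP^N$ be a normal projective variety of dimension $n \ge 2$ and degree $d \ge 3$.
\begin{itemize}
\item[(i)] If $X$ satisfies $(\mathrm T_m)$ but not $(\mathrm T_1)$, then a general hyperplane section of $X$ satisfies $(\mathrm T_{m-1})$.
\item[(ii)] If $X \cap H$ is strange for a dense set of hyperplanes $H$, then $X$ is strange.
\item[(iii)] If $n \ge 3$ and $X \cap H$ is covered by $(n-2)$-planes for a dense set of hyperplanes $H$, then $X$ is a cone or a scroll.
\end{itemize}
\end{theorem}

We prove Theorem \ref{Section} in Section 2.
It reduces Theorem \ref{Normal} to the condition $(\mathrm T_1)$, which is studied in Section 3.
The main point there is that the zeros of a symmetric tensor field sweep out a hypersurface in the dual projective space, and this hypersurface contains too many linear spaces or cones.
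Section 4 deals with smooth varieties.
The examples in Section 5 show that one singular point is enough to break Theorems \ref{Exterior} and \ref{Gap}, even if cones are excluded, and that $c$ cannot be chosen independently of $X$.

\section{Proof of Theorem \ref{Section}}
In Sections 2 and 3, $X \subset \PP^N$ is a normal projective variety of dimension $n \ge 2$ and degree $d$, with smooth locus $U$.
Replacing $\PP^N$ by the span of $X$, we assume that $X$ is non-degenerate.

Let $V=H^0(\PP^N, \OO(1))$ and let $\Pd$ be the projective space of hyperplanes.
For a nonzero $a \in V$ we write $a$ also for its class in $\Pd$, and we put $H_a=\{a=0\}$, $X_a=X \cap H_a$ and $U_a=U \cap H_a$.
For $x \in U$, let $V_x$ (resp. $C_x$) be the space of linear forms vanishing at $x$ (resp. on $\TT_xX$).
With $E=\Omega_U(1)$, differentiation $a \mapsto d_xa$ gives an exact sequence
\begin{equation} \label{conormal}
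0 \rightarrow C_x \rightarrow V_x \rightarrow E_x \rightarrow 0,
\end{equation}
which is the fiber at $x$ of the twisted conormal sequence.

\begin{note} \label{Bertini}
By the theorems of Bertini and Seidenberg (\cite{jouanolou, seidenberg}), there is a dense open set $\Pd^{\circ} \subset \Pd$ such that, for $a \in \Pd^{\circ}$, the scheme $X_a$ is a normal variety of degree $d$ with smooth locus $U_a$.
If $a \in \Pd^{\circ}$ and $b \in V$ vanishes on $X_a$, then $b/a$ is regular on the normal variety $X$.
Hence $b$ is a multiple of $a$.
\end{note}

\begin{note} \label{Functions}
In any characteristic, a section of $S^k(T_U(-1)^{\oplus m}) \otimes M^{-1}$ is the same thing as an $M^{-1}$-valued regular function $\tau_x(\alpha_1, \ldots, \alpha_m)$ on the total space of $E^{\oplus m}$ which is homogeneous of degree $k$ on the fibers.
\end{note}

\begin{proof}[Proof of Theorem \ref{Section} (i)]
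Take $k$ and $M$ as in $(\mathrm T_m)$.
The corresponding space of sections is a nonzero finite-dimensional representation of ${\rm GL}_m$.
The substitutions
$$ (\alpha_1, \alpha_2, \ldots, \alpha_m) \mapsto (\alpha_1, \alpha_2+c_2\alpha_1, \ldots, \alpha_m+c_m\alpha_1) \qquad (c_i \in K) $$
form a unipotent group, so they have a nonzero space of invariants.
This group is normalized by the rescalings of $\alpha_1$.
Hence there is a nonzero invariant $\tau$ which is homogeneous in $\alpha_1$, and so homogeneous of some degree $k'$ in $(\alpha_2, \ldots, \alpha_m)$.
Since $(\mathrm T_1)$ fails, we have $k' \ge 1$.

For $a \in \Pd^{\circ}$ we have $\Omega_{U_a}(1)=(E|_{U_a})/\OO \cdot da$.
By the invariance, the function $\tau_x(d_xa, \alpha_2, \ldots, \alpha_m)$ depends only on the classes of $\alpha_2, \ldots, \alpha_m$ modulo $d_xa$.
It is therefore a section of
$$ S^{k'}\big(T_{U_a}(-1)^{\oplus (m-1)}\big) \otimes M^{-1}|_{U_a}. $$
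The pairs $(x,a)$ with $x \in U$ and $a \in V_x$ form an irreducible variety, which dominates $V$ and maps onto the total space of $E$ by (\ref{conormal}).
Thus this section is nonzero for a general $a$.
For a general $a$ we also have $\deg M|_{U_a}=\deg M \ge 0$.
\end{proof}

For $v \in \PP^N$, we put
$$ \Sigma_v=\{x \in U \mid v \in \TT_xX\}. $$
This is the contour of $X$ seen from $v$.
The next lemma is an algebraic analogue of the classical characterizations of ellipsoids by plane shadow boundaries, which go back to Blaschke.
We will use it again in Section 3.

\begin{lemma} \label{Contour}
Assume that $d \ge 3$ and that $X$ is not strange.
Assume also that, for every $a$ in a dense subset of $\Pd$, there is a point $v$ with $U_a \subset \Sigma_v$.
Then:
\begin{itemize}
\item[(1)] $p>0$, and $X$ is a smooth hypersurface of degree $q+1$, where $q>1$ is a power of $p$. Its Gauss map is $(\ell_0^q: \dots : \ell_N^q)$ for linearly independent linear forms $\ell_0, \ldots, \ell_N$.
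\item[(2)] For a general $a$, no point $v \in H_a$ satisfies $U_a \subset \Sigma_v$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $W=\{(a,v) \in \Pd^{\circ} \times \PP^N \mid U_a \subset \Sigma_v\}$ is constructible and dominates $\Pd$, so $\dim W \ge N$.
Since $X$ is not strange, each $\Sigma_v$ is a proper closed subset of $U$ and contains only finitely many prime divisors.
By Note \ref{Bertini}, the projection $W \rightarrow \PP^N$ has finite fibers.
It is therefore dominant, and $\dim \Sigma_v=n-1$ for a general $v$.
The sets $\Sigma_v$ are the fibers over $\PP^N$ of the irreducible variety $\{(x,v) \mid x \in U, \ v \in \TT_xX\}$, which has dimension $2n$.
Hence $2n=N+n-1$, and $X$ is a hypersurface.

Let $F$ be its equation and $\gamma: U \rightarrow \Pd$ its Gauss map.
For $v \in K^{N+1}$, put $F_v=\sum_i v_i \, \partial F/\partial X_i$.
If $v \ne 0$, then $F_v \ne 0$ because $X$ is not strange.
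The set $\Sigma_v=U \cap \{F_v=0\}$ is the inverse image under $\gamma$ of the hyperplane of $\Pd$ given by $v$.

Let $v$ be general and take $(a,v) \in W$.
Suppose that $\dim \gamma(U) \le 1$.
Then $\gamma(\Sigma_v)$ is finite, so $\gamma$ is constant on $U_a$.
Its value is a hyperplane containing $X_a$, hence it is $H_a$ by Note \ref{Bertini}.
This contradicts the smoothness of the scheme $U_a$.
Therefore $\dim \gamma(U) \ge 2$, and $\Sigma_v$ is irreducible by Bertini's irreducibility theorem for morphisms, which holds in all characteristics (\cite[Th\'eor\`eme 6.3 (4)]{jouanolou}).
Thus $\Sigma_v=U_a$ as a set.
Comparing degrees, we see that the divisor of $F_v$ on $X$ is $(d-1)X_a$.
So $F_v$ is a constant multiple of $a^{d-1}$ on $X$, and also as a polynomial since $d-1<d$.

The $(d-1)$-th powers of linear forms form a closed set.
Hence every $F_v$ is such a power, and we can write $\partial F/\partial X_i=\ell_i^{d-1}$.
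The forms $\ell_0$ and $\ell_1$ are independent, because the partial derivatives are.
Write $d-1=qr$, where $q$ is a power of $p$ and $r$ is prime to $p$ ($q=1$ if $p=0$).
The polynomial
$$ \partial F/\partial X_0+\partial F/\partial X_1=(\ell_0^r+\ell_1^r)^q $$
has $r$ distinct linear factors, so $r=1$.
As $d \ge 3$, we obtain $p>0$ and $q>1$.
We now have $F_v=(\sum_i v_i^{1/q}\ell_i)^q$ for all $v$.
It follows that the $\ell_i$ are independent and that $X$ is smooth.
This proves (1).

Let $(a,v)$ be any point of $W$.
The form $\sum_i v_i^{1/q}\ell_i$ vanishes on $X_a$, so it is a multiple of $a$.
If $v \in H_a$, then Euler's formula gives $F(v)=F_v(v)=0$.
The part of $W$ lying over $X$ has dimension at most $N-1$, so it does not dominate $\Pd$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Section} (ii)]
If $a \in \Pd^{\circ}$ and $X_a$ is strange, then some point $v$ lies on $\TT_xX_a=\TT_xX \cap H_a$ for all $x \in U_a$.
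Thus $v \in H_a$ and $U_a \subset \Sigma_v$.
If this happens for a dense set of $a$, then $X$ is strange by Lemma \ref{Contour} (2).
\end{proof}

The remaining lemmas of this section are classical for $p=0$.
We give proofs which do not use generic smoothness.

\begin{lemma} \label{Linear}
Let $Y$ be a projective variety of dimension $r \ge 2$ which is not a linear space.
Then the $(r-1)$-planes contained in $Y$ form a family of dimension at most one.
\end{lemma}

\begin{proof}
Otherwise infinitely many of them pass through a general point $y \in Y$.
Their union is dense in $Y$ and is contained in $\TT_yY$, so $Y=\TT_yY$.
\end{proof}

\begin{lemma} \label{Surface}
Let $S$ be a projective surface of degree at least three which is covered by lines.
Then exactly one line of $S$ passes through a general point.
\end{lemma}

\begin{proof}
Suppose not.
By Lemma \ref{Linear}, there are complete irreducible one-dimensional families $B_1, B_2$ of lines on $S$, possibly equal, such that the intersection points of distinct lines $l_1 \in B_1$, $l_2 \in B_2$ are dense in $S$.
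The closed set of pairs which meet then has dimension two.
So every member of $B_1$ meets every member of $B_2$.

Assume that $B_1$ has two disjoint members.
Then it has three pairwise disjoint members.
The $\PP^3$ spanned by two of them contains all members of $B_2$, and hence $S$.
A quadric of this $\PP^3$ through the three lines also contains all members of $B_2$.
This contradicts $\deg S \ge 3$.

Hence the members of $B_1$ meet pairwise.
They are not coplanar, so they have a common point $o$.
A member of $B_2$ missing $o$ would span with $o$ a plane containing $S$.
Thus all members of $B_2$ contain $o$, and $o$ is the only intersection point.
This is a contradiction.
\end{proof}

The following lemma contains Theorem \ref{Section} (iii).

\begin{lemma} \label{Ruled}
Let $d \ge 3$.
Assume either that $n=2$ and $X$ is covered by lines, or that $n \ge 3$ and $X_a$ is covered by $(n-2)$-planes for a dense set of $a$.
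Then $X$ is a cone or a scroll.
\end{lemma}

\begin{proof}
We first show that exactly one $(n-1)$-plane of $X$ passes through a general point.
For $n=2$ this is Lemma \ref{Surface}.
Let $n \ge 3$, and let $J$ be the irreducible variety of pairs $(x, \Pi)$, where $\Pi$ is a linear space of codimension $n-2$ and $x \in X \cap \Pi$.
Let $J_1 \subset J$ be the constructible set of pairs such that $X \cap \Pi$ contains exactly one line through $x$.
If $a \in \Pd^{\circ}$ and $X_a$ is covered by $(n-2)$-planes, then a general surface section of $X_a$ is a surface of degree $d$ covered by lines.
By Lemma \ref{Surface}, $J_1$ contains a dense subset of $\{(x,\Pi) \in J \mid \Pi \subset H_a\}$.
As such $a$ are dense, $J_1$ is dense in $J$, and so it contains a dense open set.

Now let $x$ be general, and let $\Lambda_x \subset \PP^{N-1}$ be the closed set of lines of $X$ through $x$.
We have shown that a general linear space of codimension $n-2$ meets $\Lambda_x$ in exactly one point.
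Hence $\dim \Lambda_x=n-2$, there is only one component of this dimension, and it has degree one.
This gives the required unique $(n-1)$-plane.

By Lemma \ref{Linear}, these planes move in an irreducible curve of the Grassmannian.
Let $B$ be its normalization, $Y \rightarrow B$ the corresponding $\PP^{n-1}$-bundle and $\phi: Y \rightarrow X$ the natural map.
Then $\phi$ is surjective and generically injective.
The map from $B$ to the Grassmannian is an immersion at a general point $b$.
A nonzero tangent vector at $b$ thus gives a nonzero linear map $R \rightarrow K^{N+1}/R$, where $R$ is the affine cone over the plane $Y_b$.
The differential of $\phi$ is injective at the points of $Y_b$ outside the kernel of this map.
Hence $\phi$ is separable, and so birational.

If $\phi$ has an infinite fiber, then all the planes have a common point and $X$ is a cone.
Otherwise $\phi$ is finite, and it is an isomorphism because $X$ is normal.
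\end{proof}

\section{Tensor fields on a normal variety}

\subsection{Symmetric tensor fields}
We need the following theorem of Benoist, which is valid in every characteristic (\cite[Th\'eor\`eme 1.4]{benoist}, see also \cite[Theorem 1.1]{poonen-slavov}).

\begin{note} \label{Benoist}
The set of $a \in \Pd$ such that $X_a$ is not irreducible has dimension at most $N-n+1$.
\end{note}

\begin{proposition} \label{Symmetric}
If $d \ge 3$ and $X$ satisfies $(\mathrm T_1)$, then $X$ is strange, or $n=2$ and $X$ is a scroll.
\end{proposition}

\begin{proof}
Let $\tau$ be a nonzero section of $S^k(T_U(-1)) \otimes M^{-1}$, with $k \ge 1$ and $\deg M \ge 0$.
We assume that $X$ is not strange.

(1) We construct a hypersurface $Z \subset \Pd$.
By Note \ref{Functions}, the zero set of $\tau$ is a divisor in the total space of $E$, and it contains the zero section.
Let $D_0$ be an irreducible component containing the zero section.
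It is stable under scalar multiplication, and its fibers over $U$ have dimension at least $n-1$.
Put
$$ I=\{(x,a) \in U \times \Pd \mid a(x)=0\}, \qquad D=\{(x,a) \in I \mid d_xa \in D_0\}. $$
The variety $I$ is smooth of dimension $n+N-1$, and its fibers $U_a$ over $\Pd$ have dimension $n-1$.
By (\ref{conormal}), $D$ is an irreducible divisor in $I$.

For a general $a$, the function $x \mapsto \tau_x(d_xa)$ is a nonzero section of $M^{-1}|_{U_a}$.
This line bundle has degree at most zero, whereas a nonzero effective divisor on $U_a$ has positive degree.
So the section has no zeros, and $D$ does not dominate $\Pd$.
Since $\dim D=n+N-2$, the closure of the image of $D$ is an irreducible hypersurface $Z \subset \Pd$.
Let $f$ be an irreducible homogeneous polynomial on $V$ which defines $Z$.

We have $f(a)=0$ whenever $a \in V_x$ and $d_xa \in D_0$.
In particular,
\begin{equation} \label{dual}
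f(\xi)=0 \quad \mbox{for all } x \in U \mbox{ and } \xi \in C_x.
\end{equation}
If $f$ were linear, then it would be the evaluation at a point $v$, and (\ref{dual}) would give $v \in \TT_xX$ for all $x \in U$.
Hence $\deg f \ge 2$.

(2) Assume that $n=2$.
For each $x \in U$, the fiber of $D_0$ contains a one-dimensional subspace of $E_x$.
Its inverse image in $V_x$ consists of the forms vanishing on a line $l_x$ with $x \in l_x \subset \TT_xX$.
So $Z$ contains the $(N-2)$-plane $l_x^{\perp}$ of hyperplanes through $l_x$.
By Lemma \ref{Linear} applied to $Z$, the lines $l$ with $l^{\perp} \subset Z$ form a closed family of dimension at most one.
Their union is a closed set of dimension at most two which contains $U$.
Hence $X$ is the surface swept out by one component of this family.
As $X$ is not a cone, it is a scroll by Lemma \ref{Ruled}.

(3) Assume that $n \ge 3$.
We claim that
\begin{equation} \label{translation}
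f(a+\xi)=f(a) \quad \mbox{for all } x \in U, \ a \in V_x \mbox{ and } \xi \in C_x.
\end{equation}
The inverse image $I_Z \subset I$ of $Z$ has pure dimension $n+N-2$.
Each of its components therefore dominates $Z$, with general fibers of dimension $n-1$.
Since $\dim Z=N-1>N-n+1$, Note \ref{Benoist} shows that $U_a$ is irreducible for a general $a \in Z$.
Hence $I_Z$ is irreducible, and $I_Z=D$ as a set.
In other words, for $a \in V_x$ we have $f(a)=0$ if and only if $d_xa \in D_0$.
This condition is unchanged when an element of $C_x$ is added to $a$.
So the polynomial $t \mapsto f(a+t\xi)$ either vanishes identically or has no root.
In both cases it is constant, which proves (\ref{translation}).

(4) We derive a contradiction from (\ref{translation}).
Let $a_0, \ldots, a_N$ be the coordinates on $V$ dual to those of $\PP^N$.
As $f$ is irreducible and $K$ is perfect, its partial derivatives are not all zero.
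They define a rational map
$$ \nabla: \Pd \dashrightarrow \PP^N; \quad a \mapsto \Big(\frac{\partial f}{\partial a_0}(a): \dots :\frac{\partial f}{\partial a_N}(a)\Big). $$
Let $a$ be general and $x \in U_a$.
Differentiating (\ref{translation}) with respect to $\xi$ at $\xi=0$, we find that every $\xi \in C_x$ vanishes at $\nabla(a)$.
Thus $U_a \subset \Sigma_{\nabla(a)}$.
By Lemma \ref{Contour} (1), $X$ is a smooth hypersurface whose Gauss map $\gamma$ is injective and has zero differential.

We have $\gamma(X) \subset Z$ by (\ref{dual}), and so $\gamma(X)=Z$ by dimension.
Let $x \in X$ be general and let $\xi$ span $C_x$.
Then $\xi=\gamma(x)$ is a smooth point of $Z$, so $\nabla$ is defined there.
Differentiate (\ref{translation}) with respect to $a \in V_x$ at $a=0$.
Since $\deg f \ge 2$, we find that every $a \in V_x$ vanishes at $\nabla(\xi)$.
This means that $\nabla(\gamma(x))=x$.
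Thus $\nabla \circ \gamma$ is the inclusion of $X$ on a dense open set, which is impossible because $d\gamma=0$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{Normal}]
The implication (a) $\Rightarrow$ (b) follows from (\ref{inclusions}).

We prove (b) $\Rightarrow$ (c) by induction on $n$.
We may assume that $d \ge 3$.
If $X$ satisfies $(\mathrm T_1)$, then Proposition \ref{Symmetric} applies.
Otherwise a general $X_a$ satisfies $(\mathrm T_{m-1})$ by Theorem \ref{Section} (i).
A smooth curve $C$ of genus $g$ and degree $d \ge 3$ satisfies none of these conditions, because $\deg T_C(-1)=2-2g-d<0$.
Hence $n \ge 3$, and a general $X_a$ is strange or a scroll by induction.
One of the two cases occurs for a dense set of $a$.
By Theorem \ref{Section} (ii) and (iii), $X$ is strange or a scroll.

We prove (c) $\Rightarrow$ (a).
If $d \le 2$, then $\det T_U \subset T_U^{\otimes n}$ is $\OO(n+1)$ or $\OO(n)$.
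A point $v \in \PP^N$ gives a section of $T_{\PP^N}(-1)$ by the Euler sequence, and the zero scheme of this section is the reduced point $v$.
If $v$ lies on all tangent spaces of $U$, then this section restricts to a nonzero section of $T_U(-1)$.
Finally, let $\pi: X \rightarrow B$ be a scroll and put $\mathcal E=\pi_*\OO_X(1)$, so that $\deg \mathcal E=d$.
Then
$$ \det T_{X/B}=\OO_X(n) \otimes \pi^*(\det \mathcal E)^{-1} \subset T_X^{\otimes (n-1)} $$
has degree $(n-1)d$.
\end{proof}

\section{Tensor fields on a smooth variety}
In this section, $X \subset \PP^N$ is a smooth projective variety of dimension $n \ge 1$ and degree $d$.
We write $h$ for the hyperplane class and $g$ for the genus of a general linear curve section.

\subsection{Strange varieties}
To apply Theorem \ref{Normal}, we have to exclude strange varieties of degree at least three.
The following statement is due to Lluis and Samuel for curves (see \cite[IV, Theorem 3.9]{hartshorne}), to Kleiman and Piene for hypersurfaces (\cite[Theorem 7]{kleiman-piene}) and to Furukawa for complete intersections (\cite{furukawa}).
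We need it without restriction, and we prove it by comparing polar degrees (see \cite{piene} for these numbers).

\begin{lemma} \label{Strange}
If $X$ is smooth and strange, then $d \le 2$.
\end{lemma}

\begin{proof}
Assume that $d \ge 2$, and let $v$ lie on all tangent spaces.
As in the proof of Theorem \ref{Normal}, $v$ gives a section of the subbundle $T_X(-1) \subset T_{\PP^N}(-1)|_X$.
Its zero scheme is empty or one reduced point.
Hence
\begin{equation} \label{top}
\epsilon:=\deg c_n(T_X(-1)) \in \{0, 1\}.
\end{equation}

Let $\mathcal N$ be the normal bundle of $X$.
We claim that $H^0(X, \mathcal N(-2)) \ne 0$.
Let $R=K[X_0, \ldots, X_N]$ and let $\mathfrak a \subset R$ be the ideal of $X$.
For $G \in R$, define $D_iG$ by $G(x+tv)=\sum_i t^i D_iG(x)$.
A smooth variety of degree at least two is not a cone.
So there is a least $r \ge 1$ with $D_r(\mathfrak a) \not\subset \mathfrak a$, and $r \ge 2$ by the choice of $v$.
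By the Leibniz rule and the minimality of $r$,
$$ D_r(AG) \equiv A \, D_rG \pmod{\mathfrak a} \qquad (A \in R, \ G \in \mathfrak a). $$
Thus $D_r$ induces a nonzero $R$-linear map $\mathfrak a/\mathfrak a^2 \rightarrow R/\mathfrak a$ of degree $-r$.
As $R/\mathfrak a$ is a domain, this gives a nonzero section of $\mathcal N(-r)$, and the claim follows.

Let $\rho: \PP(\mathcal N(-1)) \rightarrow X$ be the bundle of one-dimensional quotients, with tautological class $\eta$.
The class $\eta$ is nef since $\mathcal N(-1)$ is globally generated, and $\eta-h$ is effective by the claim.
So the numbers $\delta_i=h^{n-i} \cdot \eta^{N-n-1+i}$ satisfy
$$ d=\delta_0 \le \delta_1 \le \dots \le \delta_n. $$
The conormal and Euler sequences give
$$ c(\Omega_X(1))=(1+h)^{-1} c(\mathcal N^*(1))^{-1}=(1+h)^{-1} \sum_{i \ge 0} \rho_*(\eta^{N-n-1+i}). $$
Therefore
$$ \delta_1-\delta_0=(K_X+nh) \cdot h^{n-1}=2g-2+d, \qquad (-1)^n\epsilon=\delta_n-\delta_{n-1}+\dots+(-1)^n\delta_0. $$
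If $n$ is even, then $\epsilon \ge \delta_0=d \ge 2$, contrary to (\ref{top}).
If $n$ is odd, then $0 \ge -\epsilon \ge \delta_1-\delta_0 \ge d-2$.
\end{proof}

\subsection{Slopes}
We use two theorems on torsion-free sheaves on a smooth polarized variety.
First, the Harder--Narasimhan filtration of a sufficiently high Frobenius pull-back has strongly semistable quotients (\cite[Theorem 2.7]{langer1}).
Second, a tensor product of strongly semistable sheaves is strongly semistable modulo torsion (Ramanan--Ramanathan, see \cite[Theorem 6.1]{langer1}).
If $p=0$, then no pull-back is taken and ``strongly semistable'' means semistable.
The passage from Frobenius pull-backs to symmetric powers in the next proof is used for surfaces in \cite[Theorem 5.3]{langer2}.

\begin{lemma} \label{Maximum}
The number $L_{\max}(T_X)$ is the maximum of $(\deg M)/k$, taken over all $k, m \ge 1$ and all invertible subsheaves $M \subset S^k(T_X^{\oplus m})$.
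\end{lemma}

\begin{proof}
Choose $q=p^e$ ($q=1$ if $p=0$) such that the Harder--Narasimhan quotients $G_1, G_2, \ldots$ of ${\rm Fr}^{e*}T_X$ are strongly semistable.
Here $G_1$ is the maximal destabilizing subsheaf, so $\mu(G_1)=qL_{\max}(T_X)$.

Outside a set of codimension at least two, ${\rm Fr}^{e*}S^k(T_X^{\oplus m})$ has a filtration whose quotients are tensor products of symmetric powers of the $G_i$, of total degree $k$.
Each of them is a quotient of a $k$-fold tensor product of the $G_i$ and has the same slope as this product.
So it is semistable of slope at most $k\mu(G_1)$.
Hence $q\deg M \le k\mu(G_1)$ for every invertible subsheaf $M \subset S^k(T_X^{\oplus m})$.

Let $r$ be the rank of $G_1$.
Taking $q$-th powers embeds ${\rm Fr}^{e*}T_X$ into $S^qT_X$.
We obtain
$$ \det G_1 \subset \bigwedge\nolimits^r {\rm Fr}^{e*}T_X \subset (S^qT_X)^{\otimes r} \subset S^{qr}(T_X^{\oplus r}), $$
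and $\deg \det G_1=qrL_{\max}(T_X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Slope}]
For a general curve section $C$, we have an exact sequence
$$ 0 \rightarrow T_C \rightarrow T_X|_C \rightarrow \OO_C(1)^{\oplus (n-1)} \rightarrow 0 $$
with $\deg T_C \le 2 \le d$.
So $S^k(T_X^{\oplus m})|_C$ is filtered by line bundles of degree at most $kd$.
By Lemma \ref{Maximum}, $L_{\max}(T_X) \le d$, and equality holds if and only if $X$ satisfies $(\mathrm T_m)$ for some $m$.
The assertion follows from Theorem \ref{Normal} and Lemma \ref{Strange}.
\end{proof}

\subsection{Scrolls}
For a scroll, slopes with respect to $\OO_X(1)$ do not give Theorem \ref{Gap}.
As in the treatment of projective bundles in \cite{druel-paris}, we restrict to suitable sections of the bundle.

\begin{lemma} \label{Scroll}
Let $\pi: X \rightarrow B$ be a scroll of degree $d \ge 3$.
If $H^0(X, S^k(T_X^{\oplus m})(-l)) \ne 0$, then $k \le (d+6)(k-l)$.
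\end{lemma}

\begin{proof}
Put $s=k-l$, $\mathcal A=T_{X/B}(-1)$ and $\mathcal B=(\pi^*T_B)(-1)$.
The relative tangent sequence gives a filtration of $S^k(T_X(-1)^{\oplus m})(s)$.
Hence, for some $i, j \ge 0$ with $i+j=k$, there is a nonzero section
$$ \sigma \in H^0\big(X, S^i(\mathcal A^{\oplus m}) \otimes \mathcal B^{j}(s)\big). $$

A general curve section $C$ is a section of $\pi$, so $T_{X/B}|_C \cong N_{C/X}$ and $\mathcal A|_C$ is trivial.
Since $\sigma|_C \ne 0$, we have $j(2-2g-d)+sd \ge 0$.
Therefore
\begin{equation} \label{first}
s \ge 0 \quad \mbox{and} \quad j \le \frac{sd}{d-2} \le 3s.
\end{equation}

Next, take $x \in X$ with $\sigma(x) \ne 0$, and $b \in B$ with $b \ne \pi(x)$.
The fibers over $b$ and $\pi(x)$ are disjoint linear spaces.
So there are $n-1$ linear forms which vanish on the former and cut out the point $x$ on the latter.
They define a map
$$ \OO_B(b)^{\oplus (n-1)} \rightarrow \mathcal E:=\pi_*\OO_X(1), $$
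which is injective on the fiber at $\pi(x)$.
Let $\mathcal K$ be the saturation of its image.
The line bundle $\mathcal E/\mathcal K$ defines a section $\Gamma \subset X$ through $x$.
Its degree $t=d-\deg \mathcal K$ satisfies $1 \le t \le d$.
By the relative Euler sequence,
$$ \mathcal A|_{\Gamma} \cong \mathcal K^* \subset \OO_B(-b)^{\oplus (n-1)}. $$
So $S^i(\mathcal A^{\oplus m})|_{\Gamma}$ embeds into a direct sum of copies of $\OO_B(-ib)$.
Since $\sigma|_{\Gamma} \ne 0$, we get
$$ 0 \le -i+j(2-2g-t)+st \le -i+j+sd. $$
Together with (\ref{first}), this gives $k=i+j \le 2j+sd \le (d+6)s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap}]
If $X$ is a scroll, then we can take $c=1-1/(d+6)$ by Lemma \ref{Scroll}.
Otherwise $L_{\max}(T_X)<d$, by Corollary \ref{Slope} if $n \ge 2$ and by $2-2g<d$ if $n=1$.
Then we can take $c=L_{\max}(T_X)/d$ by Lemma \ref{Maximum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Tensor}]
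Assume that $d \ge 3$.
The tensor and symmetric powers in question have no nonzero section, by Theorem \ref{Gap} and (\ref{inclusions}).
Let $\zeta$ be the tautological class on $\PP(T_X)$, and take an integer $u$ such that $\zeta+uh$ is ample.
If $\zeta-h$ were pseudoeffective, then $(1+t)\zeta-(1-ut)h$ would be big for every rational $t>0$.
This would give nonzero sections of $(S^kT_X)(-l)$ with $l/k$ arbitrarily close to $1$, contrary to Theorem \ref{Gap}.
\end{proof}

\subsection{Quadrics}
For $p=0$, the following lemma is a special case of Snow's computations \cite{snow}.

\begin{lemma} \label{Quadric}
Let $Q \subset \PP=\PP^{n+1}$ be a smooth quadric and let $1 \le j \le n-1$.
Then $H^0(Q, \Omega_Q^j(j)) \ne 0$ if and only if $p=2$ and $j$ is even.
\end{lemma}

\begin{proof}
Put $u_i=h^i(Q, \Omega_Q^{j-i}(j-2i))$ for $0 \le i \le j$, and $u_{j+1}=0$.
The exact sequences
$$ 0 \rightarrow \Omega_Q^{a-1}(b-2) \rightarrow \Omega_{\PP}^a(b)|_Q \rightarrow \Omega_Q^a(b) \rightarrow 0, $$
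$$ 0 \rightarrow \Omega_{\PP}^a(b-2) \rightarrow \Omega_{\PP}^a(b) \rightarrow \Omega_{\PP}^a(b)|_Q \rightarrow 0 $$
give
$$ u_i \le u_{i+1}+h^i(\Omega_{\PP}^{j-i}(j-2i))+h^{i+1}(\Omega_{\PP}^{j-i}(j-2i-2)). $$
Bott's formula on $\PP$ holds in every characteristic (\cite[Th\'eor\`eme 1.1]{deligne}).
It says that $h^0(\Omega_{\PP}^j(j))=0$ and that, for $1 \le r \le n$, the number $h^r(\Omega_{\PP}^a(b))$ is $1$ if $(a,b)=(r,0)$ and $0$ otherwise.
So the last term above always vanishes, and the middle term vanishes unless $j=2i$.
Hence $u_0=0$ if $j$ is odd, and $u_0 \le 1$ if $j$ is even.

Let $j$ be even and let $\beta$ be the bilinear form associated with the equation of $Q$.
The fiber of $T_Q(-1)$ at $x$ is $x^{\perp}/x$, and a section of $\Omega_Q^j(j)$ is a family of alternating $j$-forms on these spaces.

Assume that $p=2$.
Then $\beta$ is alternating, with radical of dimension at most one.
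It induces an alternating form of rank at least $n-1$ on $x^{\perp}/x$.
The Pfaffian $(w_1, \ldots, w_j) \mapsto {\rm Pf}(\beta(w_a, w_b))$ is then a nonzero section.

Assume that $p \ne 2$.
The group ${\rm SO}_{n+2}$ has no nontrivial character and $u_0 \le 1$, so every section is invariant.
Its value at $x$ is an alternating $j$-form on $x^{\perp}/x \cong K^n$ which is invariant under ${\rm SO}_n$.
Write this form in an orthonormal basis.
For a set of $j$ indices, change the signs of one basis vector inside the set and one outside it.
This shows that the corresponding coefficient is zero.
Hence the section vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exterior}]
Embed $X$ by $|L|$.
If $d \ge 3$, then $H^0(X, (\bigwedge^kT_X)(-k))=0$ by Theorem \ref{Gap} and (\ref{inclusions}).
If $d=1$, then $T_X(-1)$ is globally generated, and the space is nonzero for $1 \le k \le n$.
If $d=2$, then $X$ is a smooth quadric and $(\bigwedge^kT_X)(-k) \cong \Omega_X^{n-k}(n-k)$.
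This bundle is trivial for $k=n$, and Lemma \ref{Quadric} applies for $k<n$.
\end{proof}

\section{Examples}

The first example, taken from \cite[Section 3.1]{furukawa}, shows that Theorems \ref{Exterior} and \ref{Gap} fail for normal varieties in characteristic $p>0$, even if we exclude cones.

\begin{example}
Let $d \ge 3$ be divisible by $p$, and let $X \subset \PP^3$ be defined by
$$ F=X_0^d+X_2X_1^{d-1}+X_3X_2^{d-1}=0. $$
Then:
\begin{itemize}
\item[(i)] $X$ is normal, and its only singular point is $P=(0:0:0:1)$.
\item[(ii)] $X$ is not a cone.
\item[(iii)] $H^0(U, T_U^{\otimes k}(-k)) \ne 0$ for all $k \ge 1$.
\end{itemize}
\end{example}

\begin{proof}
At a singular point, the equations $\partial F/\partial X_3=0$, $\partial F/\partial X_2=0$ and $F=0$ give in turn $X_2=0$, $X_1=0$ and $X_0=0$.
A surface in $\PP^3$ with isolated singularities is normal, so we have (i).
The multiplicity at $P$ is $d-1$, which gives (ii).
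Since $\partial F/\partial X_0=0$, every tangent plane contains $(1:0:0:0)$.
This gives a nonzero section of $T_U(-1)$, and hence (iii).
\end{proof}

The constant in Theorem \ref{Gap} cannot be bounded away from $1$ independently of $X$.

\begin{example}
Let $X \subset \PP^{n+1}$ be a smooth cubic.
Then $\det T_X=\OO_X(n-1)$, so $T_X^{\otimes n}(1-n)$ has a nonzero section.
Hence $c(X) \ge 1-1/n$.
\end{example}

Finally, the hypersurfaces allowed by Lemma \ref{Contour} exist, so that lemma alone does not finish the proof of Proposition \ref{Symmetric}.

\begin{example}
Let $q>1$ be a power of $p$, and let $X$ be the Fermat hypersurface $\sum_i X_i^{q+1}=0$.
It is not strange.
For $a=\sum_i a_iX_i$ and $v=(a_0^q: \dots :a_N^q)$, we have $F_v=a^q$.
Thus every hyperplane section of $X$ is a contour $\Sigma_v$.
\end{example}

\end{document}
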